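\documentclass{amsart}
\usepackage{amssymb,amsmath,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cofinitary semicoverings of one-dimensional and planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fischer and Zastrow found a core-free semicovering of the Hawaiian Earring, that is, one in which every essential loop has at least one lift that is not closed. We construct a connected infinite-sheeted semicovering in which every essential loop has only finitely many closed lifts, which is best possible, and whose monodromy is highly transitive. More generally, let $X$ be connected and locally path-connected, and either one-dimensional and metrizable or a proper subset of a closed surface. We show that $X$ always has a core-free semicovering, and that it has a countable-sheeted semicovering of the stronger kind if and only if $\pi_1(X)$ is nonabelian and has at most continuum many elements.
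\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected and locally path-connected space with base point $x$, and topologize $\pi_1(X,x)$ as a quotient of the loop space $\Omega(X,x)$ with its compact-open topology. Translations are then homeomorphisms, and $\pi_1(X,x)$ is discrete exactly when $X$ is semilocally simply-connected \cite{Calcut}. The open subgroups are accounted for by the {\em semicoverings} of Brazas, which are the local homeomorphisms $q:\widehat{X}\rightarrow X$ along which paths and homotopies of paths lift uniquely and continuously. (All semicoverings in this article are connected.) Assigning to $q$ the subgroup $K=q_\#(\pi_1(\widehat{X},\widehat{x}))$ gives a bijection from the equivalence classes of semicoverings to the conjugacy classes of open subgroups \cite{Brazas}, \cite[Corollary~5.6]{FZ}. The covering projections are those for which the core $\bigcap_g gKg^{-1}$ is open \cite{Torabi}.

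Path lifting defines the monodromy action of $\pi_1(X,x)$ on $q^{-1}(x)$, which is its action on the right cosets of $K$. The fixed points of $[\alpha]$ are the initial points of the closed lifts of $\alpha$. Thus $K$ has trivial core if and only if every essential loop has at least one lift that is not closed; we then call $q$ {\em core-free}. Fischer and Zastrow \cite{FZ} constructed a core-free semicovering of the Hawaiian Earring $\mathds{H}$. In their example, every circle of $\mathds{H}$ other than the largest two still has infinitely many closed lifts.

This raises two questions: how scarce can closed lifts be made, and over which spaces? There is a limit to the first. If $X$ is not semilocally simply-connected, then the pointwise stabilizer of any finite subset of $q^{-1}(x)$ is open and therefore nontrivial. So, over such a space, the number of closed lifts to an infinite-sheeted semicovering is never bounded independently of the essential loop. The most one can ask is that it always be finite.

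Borrowing a term from permutation groups \cite{Cameron}, we call $q$ {\em cofinitary} if its fibers are infinite and every essential loop has only finitely many closed lifts. We call $q$ {\em highly transitive} if every bijection between two finite subsets of $q^{-1}(x)$ is induced by an element of $\pi_1(X,x)$. In this article, we prove the following.

\begin{theorem}\label{main}
Let $X$ be a connected and locally path-connected space of one of the following types:
\begin{itemize}
\item[(a)] $X$ is metrizable and $\dim X\leqslant 1$;
\item[(b)] $X$ is a proper subset of a closed surface, for example a planar set;
\item[(c)] $X$ is locally compact and metrizable, and $\pi_1(X,x)$ is isomorphic to a subgroup of the limit of an inverse sequence of free groups of finite rank.
\end{itemize}
Then:
\begin{enumerate}
\item $X$ has a core-free semicovering.
\item $X$ has a cofinitary and highly transitive semicovering with countable fibers if and only if $\pi_1(X,x)$ is nonabelian and has cardinality at most $2^{\aleph_0}$. In that case, there are $2^{\aleph_0}$ pairwise inequivalent ones.
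\end{enumerate}
\end{theorem}

The cardinality condition holds automatically unless $X$ is a nonseparable space of type (a). Since point stabilizers of doubly transitive actions are maximal and self-normalizing, we obtain the following sharp form of the theorem of \cite{FZ}. It applies equally to the Sierpi\'nski carpet and the Menger curve.

\begin{corollary}
There is an open maximal subgroup $K$ of $\pi_1(\mathds{H})$ of countably infinite index such that a set of conjugates of $K$ has trivial intersection if and only if it is infinite.
\end{corollary}

In particular, the corresponding semicovering does not factor through any nontrivial covering of $\mathds{H}$.

Several ingredients of the proof come from the theory of permutation groups. Highly transitive actions of free groups go back to McDonough \cite{McDonough}, and cofinitary highly transitive groups were constructed by Adeleke \cite{Adeleke}; see also \cite{Cameron}. Olshanskii \cite{Olshanskii}, redirecting edges in coset graphs, obtained a highly transitive action of a free group in which all finitely generated subgroups of infinite index have finite orbits. Letting an uncountable group act cofinitarily on a disjoint union of finite groups is the starting point of \cite{HS} and \cite{Schrittesser}. Our task is to join such finite pieces into a single orbit, for uncountably many loops at once, while keeping the stabilizers open and the fixed point sets finite.

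This is done in Sections~\ref{switch} and \ref{limit}. Sections~\ref{subgroup} and \ref{towers} deduce Theorem~\ref{main}. In the last section, we show by example that the restrictions on dimension, cardinality and local compactness cannot be dropped.

\section{The graphs $\Gamma^\ast$ and $\Gamma^{\ast\ast}$}\label{switch}

Let $F$ be a free group with a fixed basis. We identify its elements with reduced words. Let $\chi$ be a homomorphism from $F$ to a free group with word length $|\cdot|$. We call $|\chi(w)|$ the {\em height} of $w\in F$ and
\[\|w\|=\max\{|\chi(u)| \mid u \mbox{ is a subword of } w\}\]
its {\em amplitude}. Then $\|w^{-1}\|=\|w\|$ and $\|vw\|\leqslant \|v\|+\|w\|$. Every prefix of a product $w_1w_2\cdots w_m$ equals $w_1\cdots w_{i-1}u$ for some $i$ and some prefix $u$ of $w_i$. Hence
\begin{equation}\label{product}
\|w_1w_2\cdots w_m\|\leqslant 2\max_i \big(|\chi(w_1\cdots w_{i-1})|+\|w_i\|\big).
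\end{equation}
Consequently, a homomorphism between free groups of finite rank that is compatible with their maps $\chi$ carries sets of bounded amplitude to sets of bounded amplitude. In particular, in finite rank, boundedness does not depend on the basis.

We view a right $F$-set $\Gamma$ as a graph, with one edge $(\omega,y)$ from $\omega$ to $\omega\cdot y$ for every $\omega\in \Gamma$ and every basis element $y$. Edges may be traversed in either direction, so that each word can be read along a unique path from a given vertex. The group $F$ and its quotients are $F$-sets under right multiplication, which we write without a dot.

To {\em switch} two edges $(p,y)$ and $(p',y)$ is to exchange their terminal vertices. The result is a new action of $F$ on the same set. We call $p$ and $p'$ the {\em switch points}. A path that avoids all switch points is unaffected.

\begin{lemma}\label{fix}
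Let $\Gamma'$ be obtained from $\Gamma$ by switching finitely many disjoint pairs of edges, with set of switch points $P$. Let $M$ be a normal subgroup of $F$ which contains every $u$ with $\|u\|\leqslant 2D$ that carries a point of $P$ to a point of $P$ in $\Gamma$. If $\|w\|\leqslant D$ and $w\notin M$, then every fixed point of $w$ in $\Gamma'$ is a fixed point of $w$ in $\Gamma$.
\end{lemma}

\begin{proof}
Regard each new edge as a jump from one switch point to its partner, followed by an edge of $\Gamma$. Consider a closed path in $\Gamma'$ which reads $w$. If it makes no jump, then it is a closed path in $\Gamma$. Otherwise, the jumps divide $w$ into possibly empty subwords $w_0, w_1,\dots, w_m$. Each of $w_1,\dots,w_{m-1}$ and $w_mw_0$ has amplitude at most $2D$ and carries a point of $P$ to a point of $P$ in $\Gamma$. So, all of them lie in $M$. Since $w$ is conjugate to their product, this contradicts $w\notin M$.
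\end{proof}

Now let $\Gamma$ be a finite $F$-set with a distinguished edge $e=(p,y)$. Define $\Gamma^\ast$ by switching $e$ and $(1,y)$ in the disjoint union $\Gamma\sqcup F$. Thus $\Gamma^\ast$ consists of $\Gamma\setminus e$ and two trees, each attached by a single edge, and the vertices of these trees are the elements of $F$. A step along an edge is {\em outward} if it ends in $F$ and leads away from $\Gamma$. Once a reduced path has made an outward step, all of its later steps are outward and run along edges of the Cayley tree of $F$.

\begin{lemma}\label{out} \
\begin{enumerate}
\item If the path in $\Gamma$ which reads $w$ from $\omega$ uses $e$, then $\omega\cdot w\in F$ in $\Gamma^\ast$.
\item Let $b\neq 1$ be cyclically reduced and $\xi\in F$. Then the paths in $\Gamma^\ast$ which read $bbb\cdots$ and $b^{-1}b^{-1}b^{-1}\cdots$ from $\xi$ eventually move outward.
\end{enumerate}
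\end{lemma}

\begin{proof}
In (1), the first use of $e$ becomes an outward step in $\Gamma^\ast$. In (2), a path that never moves outward eventually stays in the finite set $\Gamma$. The $\langle b\rangle$-orbit of $\xi$ would then be periodic and contained in $\Gamma$, which it is not.
\end{proof}

The next proof uses two familiar facts about the ends of the Cayley tree: for $a\neq 1$, an element of $F$ which fixes the end $a^{\infty}$ commutes with $a$, and no element carries $a^\infty$ to $a^{-\infty}$. It also uses Neumann's lemma \cite[Lemma~2.3]{Neumann}: if all orbits of a group action are infinite, then any finite set can be moved off any other finite set.

\begin{lemma}\label{realize}
Let $H\leqslant F$ contain elements $b$ and $c$ such that $b$ is cyclically reduced and $\chi(b)$ does not commute with $\chi(c)$. Suppose that the $H$-orbit $O$ of $\omega_0\in \Gamma$ in $\Gamma^\ast$ meets $F$. Let $\xi_i\mapsto \eta_i$ $(1\leqslant i\leqslant t)$ be a bijection between finite subsets of $O$, and let $D\geqslant 0$. Then there are an $h\in H$ and a graph $\Gamma^{\ast\ast}$, obtained from $\Gamma^\ast$ by switching $t$ further pairs of edges of the Cayley tree, with these properties:
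\begin{enumerate}
\item The heights of the $2t+1$ switch points in $F$ differ pairwise by more than $2D$.
\item For $1\leqslant i\leqslant t$, we have $\xi_i\cdot h=\eta_i$ in $\Gamma^{\ast\ast}$, but not in $\Gamma^\ast$.
\item In both graphs, the $H$-orbit of $\omega_0$ contains elements of $F$ of arbitrarily large height.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in $\Gamma^\ast$. By Lemma~\ref{out}(2), $O$ is infinite. Pick $\xi_0\in O\setminus\{\xi_1,\dots,\xi_t\}$. By Neumann's lemma, some $g\in H$ moves all $\xi_i$ and all $\eta_i$ into $F$. By Lemma~\ref{out}(2), we may choose $s$ so large that
\[u_i=\xi_i\cdot gb^s \quad (0\leqslant i\leqslant t) \qquad \mbox{and}\qquad v_i=\eta_i\cdot gb^{-s}\quad (1\leqslant i\leqslant t)\]
lie in $F$, and that reading $b$ from $u_i$, or $b^{-1}$ from $v_i$, leads outward.

Since $cb^\infty\neq b^{-\infty}$, the cancellation in $b^jcb^j$ is bounded independently of $j$. So, for large $j$, this element begins and ends with $b$ and is cyclically reduced. For distinct values of $j$, these elements do not commute, because they are linearly independent in the abelianization of the free group on $b$ and $c$. Hence, a nontrivial element of $F$ commutes with at most one of them. Fix $a=b^jcb^j$, with $j$ large, so that $a$ commutes with none of the elements $u_i^{-1}u_k$ and $v_i^{-1}v_k$ with $i\neq k$. Note that $\chi(a)\neq 1$.

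Let $\rho_i$ be the path which reads $aaa\cdots$ from $u_i$, and let $\rho_i'$ be the path which reads $a^{-1}a^{-1}a^{-1}\cdots$ from $v_i$. These paths move outward, so they are rays in the Cayley tree. Their ends $u_ia^\infty$ and $v_ia^{-\infty}$ are pairwise distinct, by the choice of $a$. Thus any two of them have finite intersection.

Let $y_1$ be the first letter of $a$, let $N$ be a large integer, and put $m=(2t+1)N$. For $1\leqslant i\leqslant t$, let $\epsilon_i$ and $\epsilon_i'$ be the edges traversed by reading $y_1$ from $u_ia^{iN}$ and from $v_ia^{iN-m}$, respectively. They lie on $\rho_i$ and $\rho_i'$. If $\tau>0$ is the length of the cyclic reduction of $\chi(a)$, then their endpoints have heights
\[\tau iN\qquad \mbox{and}\qquad \tau(2t+1-i)N,\]
respectively, up to an error bounded independently of $N$. Therefore, for large $N$, the initial vertices of these $2t$ edges, together with $1$, satisfy (1). For large $N$, moreover, each of these edges lies on only one of the rays, and none lies on the paths reading $gb^s$ from $\xi_i$, on the paths reading $gb^{-s}$ from $\eta_i$, or on a fixed path reading an element of $H$ from $\omega_0$ to $u_0$.

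Form $\Gamma^{\ast\ast}$ by switching $\epsilon_i$ and $\epsilon_i'$ for each $i$. In $\Gamma^{\ast\ast}$, the path which reads $a^m$ from $u_i$ follows $\rho_i$ to $u_ia^{iN}$, crosses over to $v_ia^{iN-m}y_1$, and then follows $\rho_i'$ backward to $v_i$. In $\Gamma^\ast$, it ends at $u_ia^m$, which differs from $v_i$ for large $N$. So, (2) holds with $h=gb^sa^mb^sg^{-1}$. Finally, $\rho_0$ is a path in both graphs, which proves (3).
\end{proof}

\section{The graphs $\Gamma_n$ and their limit}\label{limit}

Let $F_1\leftarrow F_2\leftarrow\cdots$ be an inverse sequence of free groups of finite rank, and let $G$ be a subgroup of its limit, with projections $\phi_n:G\rightarrow F_n$. We measure heights and amplitudes in $F_n$ by means of the bonding map $\chi:F_n\rightarrow F_1$ and a fixed word length on $F_1$. Every $F_n$-set is also an $F_{n+1}$-set and a $G$-set.

\begin{proposition}\label{action}
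Suppose that $\phi_1(G)$ is nonabelian and that $G$ is the union of subsets $G_1\subseteq G_2\subseteq\cdots$ such that $\phi_n(G_r)$ has bounded amplitude for all $n$ and $r$. Then $G$ acts on a countably infinite set with base point $\omega_0$ in such a way that
\begin{enumerate}
\item for $g\in G_r$, the point $\omega_0\cdot g$ depends only on $\phi_r(g)$;
\item every $g\neq 1$ has only finitely many fixed points;
\item the action is highly transitive.
\end{enumerate}
Moreover, $2^{\aleph_0}$ distinct subgroups occur as the stabilizer of $\omega_0$ in such an action.
\end{proposition}

The example to keep in mind is $G=\pi_1(\mathds{H})$, where $\phi_n$ is induced by retraction onto the largest $n+1$ circles. There, the amplitude of $\phi_n([\alpha])$ is at most the number of times $\alpha$ runs around the largest two circles, whatever $n$ may be.

Here is the idea of the construction. Every point has to be fixed by all sufficiently small loops, and yet each of these loops, if essential, has to move almost all points. A disjoint union of ever finer finite quotient groups $R_n$ meets both demands, but is disconnected. We therefore join each $R_n$ to $R_{n+1}$ by a switch, and make further switches inside $R_n$ to achieve high transitivity. We place the switches at such different heights that a word of small amplitude cannot travel from one to another. This makes the actions converge and, by Lemma~\ref{fix}, keeps new fixed points from appearing.

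We need some preparations. Fix $b,c\in G$ such that $\phi_1(b)$ and $\phi_1(c)$ do not commute. Replacing the basis of each $F_n$ by a conjugate basis, we may assume that every $\phi_n(b)$ is cyclically reduced. Let $F_0$ be the trivial group, let $V_0=F_0$, and for $n\geqslant 1$ let $V_n$ be the intersection of the kernels of all homomorphisms from $F_n$ to the symmetric group on $n$ letters. Then $V_n$ is normal and of finite index, and the bonding map carries it into $V_{n-1}$. Since free groups are residually finite,
\begin{equation}\label{visible}
\mbox{for every $g\neq 1$, we have $\phi_n(g)\notin V_n$ for all large $n$.}
\end{equation}
We number vertices $0,1,2,\dots$ as they are created. Let $\sigma_1,\sigma_2,\dots$ be a list of all bijections between finite sets of such numbers, in which each occurs infinitely often.

By induction on $n\geqslant 0$, we will define
\begin{itemize}
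\item a finite group $R_n=F_n/M_n$ with $M_n\subseteq V_n$;
\item an $F_n$-set $\Gamma_n$ with vertex set $R_0\sqcup R_1\sqcup\cdots\sqcup R_n$;
\item a number $D_{n+1}$ which bounds the amplitude of $\phi_{n+1}(G_{n+1})$;
\item an edge $e_n$ of $\Gamma_n$, {\em regarded as an $F_{n+1}$-set}, with initial vertex $p_n\in R_n$.
\end{itemize}
We write $R_0=\{\omega_0\}$, and we let $\Gamma_n^\ast$ be the $F_{n+1}$-set formed from $\Gamma_n$ and $e_n$ as in Section~\ref{switch}. These data will satisfy:
\begin{itemize}
\item[(A$_n$)] If $w\in F_{n+1}$ and $\|w\|\leqslant 2D_{n+1}$, then the vertex $p_n\cdot w$ of $\Gamma_n$ is the product of $p_n$ and the image of $w$ in the group $R_n$.
\item[(B$_n$)] The $G$-orbit of $\omega_0$ in $\Gamma_n^\ast$ meets $F_{n+1}$.
\end{itemize}
For $n=0$, take any bound $D_1$, and let $e_0$ be an edge at $\omega_0$ whose label occurs in $\phi_1(b)$. Then (A$_0$) is trivial and (B$_0$) follows from Lemma~\ref{out}(1). For $n\geqslant 1$, we proceed in four steps.\vspace{5pt}

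{\bf Step 1:} Suppose the domain and the range of $\sigma_n$ consist of vertices of $\Gamma_{n-1}$ which lie in the $G$-orbit of $\omega_0$ in $\Gamma_{n-1}^\ast$. Then apply Lemma~\ref{realize} to $\Gamma_{n-1}^\ast$ and $\sigma_n$, with $H=\phi_n(G)$ and $D=D_n$. Otherwise, apply it to the empty bijection. We obtain a graph $\Gamma_{n-1}^{\ast\ast}$ and an element $h_n\in G$ which induces the bijection in question. Let $P_n$ be the set of switch points in $F_n$, including $1$, and let $J$ be their largest height. Choose $g_n\in G$ with $\omega_0\cdot g_n\in F_n$ in $\Gamma_{n-1}^{\ast\ast}$.\vspace{5pt}

{\bf Step 2:} Choose $D_{n+1}$ so that
\[\|\phi_{n+1}(g)\|\leqslant D_{n+1}\quad \mbox{for all } g\in G_{n+1}\cup\{g_1,h_1,\dots,g_n,h_n\}.\]
By (\ref{product}), there is a number $E$ with the following property: if $w\in F_{n+1}$ has amplitude at most $2D_{n+1}$ and $y$ is a basis element of $F_{n+1}$, then the images of $w$ and $y^{-1}w$ in $F_n$ have amplitude at most $E$. By Lemma~\ref{realize}(3), we may choose $f\in G$ such that the vertex $z=\omega_0\cdot f$ of $\Gamma_{n-1}^{\ast\ast}$ lies in $F_n$ and $|\chi(z)|>J+E$.\vspace{5pt}

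{\bf Step 3:} Consider the paths in $\Gamma_{n-1}^{\ast\ast}$ which read $\phi_n(g_n)$ and $\phi_n(f)$ from $\omega_0$, and those which read $\phi_n(h_n)$ from the domain of the bijection of Step~1. Let $Q\subseteq F_n$ be a finite set which contains $P_n$ and all vertices of these paths that lie in $F_n$. Since $F_n$ and $F_1$ are residually finite, there is a normal subgroup $M_n\subseteq V_n$ of finite index in $F_n$ such that $F_n\rightarrow R_n=F_n/M_n$ is injective on $Q$ and
\begin{equation}\label{girth}
u\in M_n \mbox{ and } |\chi(u)|\leqslant |\chi(z)|+E+2J+2D_n \quad\mbox{imply}\quad \chi(u)=1.
\end{equation}
We denote images in $R_n$ by a bar.

The graph $\Gamma_{n-1}^{\ast\ast}$ arose from $\Gamma_{n-1}\sqcup F_n$ by finitely many switches. Define $\Gamma_n$ by making the corresponding switches in $\Gamma_{n-1}\sqcup R_n$. If $v\in Q$, then the edge $(\overline{v},y)$ is switched if and only if $(v,y)$ is. Hence, the paths considered above project to paths in $\Gamma_n$ which read the same words. In $\Gamma_n$, therefore, $h_n$ induces the bijection of Step~1, while $\omega_0\cdot g_n\in R_n$ and $\omega_0\cdot f=\overline{z}$.\vspace{5pt}

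{\bf Step 4:} Regard $\Gamma_n$ as an $F_{n+1}$-set. The path which reads $\phi_{n+1}(f)$ from $\omega_0$ ends at $\overline{z}\neq\omega_0$. Let $e_n=(p_n,y)$ be its last edge. Then (B$_n$) holds by Lemma~\ref{out}(1).

To verify (A$_n$), let $v\in F_n$ with $\|v\|\leqslant E$. If we had $\overline{zu}=\overline{p}$ for some prefix $u$ of $v$ and some $p\in P_n$, then (\ref{girth}) would give $\chi(zu)=\chi(p)$, and so $|\chi(z)|\leqslant J+E$. Hence, the path in $R_n$ which reads $v$ from $\overline{z}$ avoids all switch points, and $\overline{z}\cdot v=\overline{zv}$ in $\Gamma_n$. Since $p_n$ equals $\overline{z}$ or $\overline{z}\cdot y^{-1}$, the choice of $E$ yields both $p_n\in R_n$ and (A$_n$).\vspace{5pt}

This completes the induction. We record two properties of the graphs $\Gamma_n$.

\begin{lemma}\label{stable}
Let $n\geqslant 1$, $\omega\in \Gamma_{n-1}$ and $g\in G$ with $\|\phi_{n+1}(g)\|\leqslant D_{n+1}$. Then $\omega\cdot g$ is the same vertex in $\Gamma_n$, in $\Gamma_n^\ast$ and in $\Gamma_{n+1}$.
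\end{lemma}

\begin{proof}
The only edge of $\Gamma_n$ that is switched in forming $\Gamma_n^\ast$ or $\Gamma_{n+1}$ is $e_n$. Suppose the path in $\Gamma_n$ which reads $\phi_{n+1}(g)$ from $\omega$ reaches $p_n$ after a prefix $u$. Then $\omega=p_n\cdot u^{-1}\in R_n$ by (A$_n$), contrary to $\omega\in\Gamma_{n-1}$.
\end{proof}

\begin{lemma}\label{nonew}
Let $n\geqslant 2$ and $g\in G_n$ with $\phi_{n-1}(g)\notin V_{n-1}$. Then every fixed point of $g$ in $\Gamma_n$ is a fixed point of $g$ in $\Gamma_{n-1}$.
\end{lemma}

\begin{proof}
Let $M$ be the preimage of $V_{n-1}$ in $F_n$. Then $M_n\subseteq M$ and $\phi_n(g)\notin M$, so that $g$ has no fixed point in the group $R_n$. It now suffices to check the hypothesis of Lemma~\ref{fix} for $\Gamma_{n-1}\sqcup R_n$, with $D=D_n$. The switch points are $p_{n-1}$ and the images of the elements of $P_n$.

Let $u\in F_n$ with $\|u\|\leqslant 2D_n$. If $u$ fixes $p_{n-1}$ in $\Gamma_{n-1}$, then its image in $F_{n-1}$ lies in $M_{n-1}$ by (A$_{n-1}$), so that $u\in M$. If $\overline{pu}=\overline{p'}$ with $p,p'\in P_n$, then $\chi(pu)=\chi(p')$ by (\ref{girth}). The heights of $p$ and $p'$ then differ by at most $2D_n$, so that $p=p'$ by Lemma~\ref{realize}(1). Hence $u\in M_n\subseteq M$.
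\end{proof}

\begin{proof}[Proof of Proposition~\ref{action}]
Let $\Gamma_\infty=\bigsqcup_n R_n$. For $\omega\in \Gamma_\infty$ and $g\in G$, Lemma~\ref{stable} shows that the vertex $\omega\cdot g$ of $\Gamma_n$ is independent of $n$ for large $n$. These eventual values define an action of $G$ on $\Gamma_\infty$. We restrict it to the orbit $O$ of $\omega_0$. By Step~2 and Lemma~\ref{stable}, the vertex $\omega_0\cdot g_n\in R_n$ does not change after stage $n$. Thus $O$ meets every $R_n$ and is countably infinite.

(1) If $g\in G_r$, then, by Lemma~\ref{stable}, $\omega_0\cdot g$ may be computed in the $F_r$-set $\Gamma_r$.

(2) Let $g\neq 1$. By (\ref{visible}), there is a $k$ such that Lemma~\ref{nonew} applies to $g$ for all $n>k$. A fixed point of $g$ in $O$ is a fixed point in $\Gamma_n$ for all large $n$. Hence, it lies in the finite set $\Gamma_k$.

(3) Let $\sigma$ be a bijection between finite subsets of $O$. By Lemma~\ref{stable}, for all large $n$, its domain and range consist of vertices of $\Gamma_{n-1}$ in the $G$-orbit of $\omega_0$ in $\Gamma_{n-1}^\ast$. Choose such an $n$ with $\sigma_n=\sigma$. Then $h_n$ induces $\sigma$ in $\Gamma_n$. By Step~2 and Lemma~\ref{stable}, it does so in all later graphs, and hence in $O$.

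Finally, there are infinitely many $n$ for which $\sigma_n$ is the identity map of $\{\omega_0\}$. At each of these stages, we may keep $h_n$ but use $\Gamma_{n-1}^\ast$ in place of $\Gamma_{n-1}^{\ast\ast}$. By Lemma~\ref{realize}(2) and the injectivity of $Q\rightarrow R_n$, the only effect on the above argument is that $h_n$ then moves $\omega_0$, in $\Gamma_n$ and in the limit, instead of fixing it. Since $\sigma_n$ is induced by the identity element, (3) is unharmed. The resulting binary tree of choices yields $2^{\aleph_0}$ distinct stabilizers.
\end{proof}

\section{The open subgroup $K$ of $\pi_1(X,x)$}\label{subgroup}

By a {\em tower} for $X$ we mean an inverse sequence $F_1\leftarrow F_2\leftarrow\cdots$ of free groups with fixed bases, together with compatible homomorphisms $\phi_n:\pi_1(X,x)\rightarrow F_n$, such that:
\begin{itemize}
\item[(T1)] $\bigcap_n \ker \phi_n=\{1\}$.
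\item[(T2)] Each function $\alpha\mapsto \phi_n([\alpha])$ is locally constant on $\Omega(X,x)$.
\item[(T3)] For each $k$, the space $\Omega(X,x)$ is the union of open sets $W_1\subseteq W_2\subseteq\cdots$ such that, for all $r$ and all $n\geqslant k$, the set $\{\phi_n([\alpha])\mid\alpha\in W_r\}$ has bounded amplitude with respect to the bonding map $\chi:F_n\rightarrow F_k$.
\end{itemize}
The tower has {\em finite rank} if every $F_n$ does. Discarding finitely many terms of a tower leaves a tower. In this section, we use (T3) with $k=1$, after such a shift.

Core-free subgroups can be read off directly from a tower. As in \cite{FZ}, we arrange for each essential loop to be detected far out along a ray.

\begin{proposition}\label{corefree}
If $X$ has a tower, then $\pi_1(X,x)$ has a core-free open subgroup.
\end{proposition}

\begin{proof}
We may assume that $\pi_1(X,x)$ is nontrivial and that $\phi_1(b)\neq 1$ for some $b$. Let $D_n$ bound $\|\phi_n([\alpha])\|$ for $\alpha\in W_n$. Regard $F_1$ as an $F_n$-set. Each $w\in\ker(\chi:F_n\rightarrow F_1)$ is read along a closed path at the vertex $1$ of this graph. List the edges of this path, and delete every edge $(v,y)$ with $|v|\leqslant D_n$. This defines a homomorphism $\psi_n$ from $\ker\chi$ to the free group on the set of edges. Put
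\[K=\{g\in \ker\phi_1\mid \psi_n(\phi_n(g))=1 \mbox{ for all } n\}.\]
If $\alpha\in W_r$ and $[\alpha]\in\ker\phi_1$, then the conditions with $n\geqslant r$ hold automatically. So, for $\alpha\in W_r$, whether $[\alpha]\in K$ depends only on $\phi_r([\alpha])$. By (T2), $K$ is open.

Let $1\neq g\in K$, and choose $n$ with $\phi_n(g)\neq 1$. For large $s$, the path which reads $\phi_n(g)$ from $\phi_1(b)^s$ is a nonconstant reduced closed path from which no edge is deleted. Its list of edges is a nontrivial element conjugate to $\psi_n(\phi_n(b^sgb^{-s}))$. Hence $b^sgb^{-s}\notin K$.
\end{proof}

\begin{proposition}\label{cofinitary}
If $\pi_1(X,x)$ is nonabelian and $X$ has a tower of finite rank, then $X$ has $2^{\aleph_0}$ pairwise inequivalent cofinitary and highly transitive semicoverings with countable fibers.
\end{proposition}

\begin{proof}
By (T1), we may regard $G=\pi_1(X,x)$ as a subgroup of $\varprojlim F_n$ and assume that $\phi_1(G)$ is nonabelian. Apply Proposition~\ref{action} with $G_r=\{[\alpha]\mid\alpha\in W_r\}$, and let $K$ be the stabilizer of $\omega_0$. By Proposition~\ref{action}(1) and (T2), the function $\alpha\mapsto\omega_0\cdot[\alpha]$ is locally constant on each of the open sets $W_r$. Hence, $K$ is open. The monodromy of the corresponding semicovering is the action on the cosets of $K$, which is the action of Proposition~\ref{action}. There are $2^{\aleph_0}$ choices for $K$, and each has only countably many conjugates.
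\end{proof}

\section{Towers for the three types of spaces}\label{towers}

\begin{lemma}\label{typea}
A space of type {\em (a)} has a tower. If $\pi_1(X,x)$ has cardinality at most $2^{\aleph_0}$, then it has a tower of finite rank.
\end{lemma}

\begin{proof}
Choose locally finite open covers $\mathcal U_n$ of mesh less than $1/n$, each refining its predecessor, such that no point lies in three members of $\mathcal U_n$ and $x$ lies in only one. Fix refinement maps $\mathcal U_{n+1}\rightarrow \mathcal U_n$. The nerve $N(\mathcal U_n)$ is a graph. Let $F_n$ be the free group on its edges, oriented arbitrarily, so that $\pi_1(N(\mathcal U_n))\leqslant F_n$. The refinement maps are simplicial and induce homomorphisms $F_{n+1}\rightarrow F_n$. The canonical maps $X\rightarrow N(\mathcal U_n)$ induce compatible homomorphisms $\phi_n$.

A {\em $\mathcal U_n$-itinerary} of a path $\alpha$ starting at $x$ is a sequence $U^1,\dots,U^m$ in $\mathcal U_n$ such that $\alpha([t_{i-1},t_i])\subseteq U^i$ for some partition $0=t_0<\dots<t_m=1$. It is an edge-path in the nerve, with repetitions allowed, and so it spells an element of $F_n$. If $\alpha$ is a loop, this element is $\phi_n([\alpha])$. Two itineraries of the same path spell elements which differ by at most one final letter. (Pass to a common partition, and note that members with a common point span at most one edge.)

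Nearby loops share an itinerary, which gives (T2). For (T3), let $W_r$ be the open set of loops having a $\mathcal U_k$-itinerary with at most $r$ terms. Let $\alpha\in W_r$ and $n\geqslant k$. Every prefix of $\phi_n([\alpha])$ is spelled by a $\mathcal U_n$-itinerary of an initial segment of $\alpha$. Its image in $F_k$ is spelled by a $\mathcal U_k$-itinerary of the same segment, and therefore has length at most $r$. Hence $\|\phi_n([\alpha])\|\leqslant 2r$.

For (T1), let $\alpha$ be essential, with image $Y$. The fundamental group of a one-dimensional continuum injects into its first \v{C}ech homotopy group \cite{EK}. So, for large $n$, the loop $\alpha$ is essential in the nerve of the restriction of $\mathcal U_n$ to $Y$. That nerve is a subgraph of $N(\mathcal U_n)$, whence $\phi_n([\alpha])\neq 1$.

Now suppose $\pi_1(X,x)$ has cardinality at most $2^{\aleph_0}$. For each $j$, choose a function $\kappa_j:\mathcal U_j\rightarrow\{0,1\}^{\mathbb N}$ which is injective on the set of all vertices of the reduced edge-loops $\phi_j(g)$, $g\in\pi_1(X,x)$. Let the {\em color} of $U\in \mathcal U_n$ consist of the first $n$ digits of each of $\kappa_1(U_1),\dots,\kappa_n(U_n)$, where $U_j$ is the image of $U$ in $\mathcal U_j$. The unions of the color classes form a finite open cover $\mathcal V_n$, indexed by colors. No point lies in three of its members, $x$ lies in only one, and truncation gives refinement maps $\mathcal V_{n+1}\rightarrow\mathcal V_n$. The above proofs of (T2) and (T3) apply to these covers as well.

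To see that (T1) persists, let $\phi_j(g)\neq 1$. Take $n\geqslant j$ so large that the first $n$ digits of $\kappa_j$ distinguish the vertices of the reduced edge-loop $\phi_j(g)$. The $j$th entry of the color defines a simplicial map from $N(\mathcal V_n)$ to the complete graph on $\{0,1\}^n$. It sends the class of $g$ to the class of a copy of the edge-loop $\phi_j(g)$. Hence, $g$ is nontrivial in $\pi_1(N(\mathcal V_n))$.
\end{proof}

\begin{lemma}\label{typeb}
A space of type {\em (b)} has a tower of finite rank.
\end{lemma}

\begin{proof}
Let $X\subsetneq S$, where $S$ is a closed connected surface, and let $\{d_1,d_2,\dots\}$ be a countable dense subset of $S\setminus X$. Put $S_n=S\setminus\{d_1,\dots,d_n\}$ and $F_n=\pi_1(S_n,x)$, with all homomorphisms induced by inclusion. (If there are only finitely many $d_j$, the sequence is eventually constant.) Then (T2) holds, because $S_n$ is a manifold.

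Choose finitely many loops at $d_1$ which cut $S$ into an open disk, none being needed for the sphere. For each $j\geqslant 2$, choose an arc from $d_j$ to $d_1$. We may take these curves to be smooth, with pairwise disjoint interiors that miss $x$ and all $d_j$, since each can be selected from uncountably many parallel copies. Let $A_n$ be the union of $\{d_1\}$, the loops, and the arcs with $j\leqslant n$. Then $S\setminus A_n$ is an open disk, and $F_n$ has a basis dual to the curves of $A_n$. The bonding map $F_n\rightarrow F_k$ deletes the letters that belong to the additional arcs.

The universal covering space of $S_k$ is tiled by the lifts of $S\setminus A_k$, which are indexed by $F_k$. Let $W_r$ be the set of loops in $X$ whose based lift stays in the interior of the union of the closed tiles with indices of length at most $r$. Given $\alpha\in W_r$ and $n\geqslant k$, perturb $\alpha$ in $S_n$ to be transverse to $A_n$, keeping its lift in that interior. Its crossings then spell $\phi_n([\alpha])$, and the image in $F_k$ of any initial segment of this spelling is the index of a tile visited by the lift. Hence $\|\phi_n([\alpha])\|\leqslant 2r$, which proves (T3).

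For (T1), we follow the planar argument of \cite{FZ05}. Let $\alpha$ be essential in $X$. Let $Y$ be the union of its image and those complementary components of the image that are contained in $X$. Then $Y\subseteq X$ is a continuum, and each component of $S\setminus Y$ contains some $d_j$. Since $\pi_1(Y,x)$ injects into its first shape group \cite{FZ05}, $\alpha$ is essential in some open neighborhood of $Y$.

Inside this neighborhood, there is a compact connected subsurface $Y'\supseteq Y$, each of whose complementary components contains some $d_j$. Indeed, in each of finitely many components of $S\setminus Y$, remove the interior of a sufficiently large compact connected subsurface containing some $d_j$ in its interior, and take the component of what remains that contains $Y$. Now puncture each component of $S\setminus Y'$ at one point $d_j$. In the punctured surface, no complementary component of $Y'$ is a disk, so that $Y'$ is $\pi_1$-injective and $\alpha$ is essential. Hence, $\alpha$ is essential in $S_n$ for large $n$.
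\end{proof}

\begin{lemma}\label{typec}
A space of type {\em (c)} has a tower of finite rank.
\end{lemma}

\begin{proof}
The given embedding of $G=\pi_1(X,x)$ provides homomorphisms $\phi_n$ satisfying (T1). Their continuity is well known (cf.\ \cite[Theorem~4.4]{CC}), and rests on Higman's theorem that a homomorphism from $\pi_1(\mathds H)$ to a free group kills all but finitely many of the circles \cite{Higman}, \cite{Eda}. Namely, each point of $X$ has a path-connected neighborhood whose loops, when joined to $x$ by a path, are killed by $\phi_n$; otherwise, a null sequence of loops would define a map $\mathds H\rightarrow X$ violating Higman's theorem. By \cite[2.5.13]{Spanier}, $\ker\phi_n$ therefore corresponds to a regular covering $(Z_n,z_n)\rightarrow (X,x)$ with deck group $\phi_n(G)$. This gives (T2).

Fix $k$. The space $X$ is $\sigma$-compact and the covering has countably many sheets. So, $Z_k$ is an increasing union of relatively compact open sets $O_r$. Let $W_r$ be the open set of loops whose lift at $z_k$ lies in $O_r$. For $n\geqslant k$, the covering $Z_n\rightarrow Z_k$ is regular, with deck group $N=\phi_n(G)\cap\ker\chi$. Given $r$, choose a relatively compact open neighborhood $O$ of $z_n$ whose image contains $O_r$. The set
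\[T=\{t\in\phi_n(G)\mid tO\cap O\neq\emptyset\}\]
is finite, since the deck group acts properly. If $\alpha\in W_r$, then its lift from $z_n$ to $\phi_n([\alpha])z_n$ is covered by a finite chain of $N$-translates of $O$, starting with $O$. Hence $\phi_n([\alpha])=t_1t_2\cdots t_m$ with all $t_i\in T$ and $t_1,\dots,t_{m-1}\in N$. By (\ref{product}), $\|\phi_n([\alpha])\|\leqslant 2\max_{t\in T}\|t\|$. This proves (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1), and the existence statements of part (2), follow from Propositions~\ref{corefree} and \ref{cofinitary} together with Lemmas~\ref{typea}, \ref{typeb} and \ref{typec}. Conversely, the monodromy of a cofinitary semicovering with countable fibers is a faithful action on a countable set, so that $\pi_1(X,x)$ has at most $2^{\aleph_0}$ elements. Also, an abelian group cannot act doubly transitively on an infinite set.
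\end{proof}

\section{The hypotheses: core-free versus cofinitary}

We first show that finite orbits of small loops, such as those arising from the groups $R_n$, are forced by path lifting.

\begin{proposition}\label{local}
Let $X$ be first countable and let $q:\widehat{X}\rightarrow X$ be a semicovering with infinite fibers. Then $x$ has a neighborhood $U$ such that $\pi_1(U,x)$ has infinitely many finite orbits in $q^{-1}(x)$. If $q$ is cofinitary, then the image of $\pi_1(U,x)$ in $\pi_1(X,x)$ embeds in a countable product of finite groups.
\end{proposition}

\begin{proof}
Let $U_1\supseteq U_2\supseteq\cdots$ be a neighborhood basis at $x$, and suppose that each $\pi_1(U_k,x)$ has only finitely many finite orbits. Then we can successively choose infinite orbits $O_1\supseteq O_2\supseteq\cdots$ of these groups. Choose distinct points $\xi_k\in O_k$, and loops $\gamma_k$ in $U_k$ which carry $\xi_k$ to $\xi_{k+1}$. The infinite concatenation $\gamma_1\cdot\gamma_2\cdots$ is a continuous loop. Its lift at $\xi_1$ shows that the sequence $(\xi_k)$ converges in the discrete space $q^{-1}(x)$, which is impossible. The last claim holds because a cofinitary action is faithful on every infinite invariant set.
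\end{proof}

\begin{example}[Cardinality]
The metric one-point union of more than $2^{\aleph_0}$ copies of $\mathds{H}$ is of type (a), and so it has a core-free semicovering. Every neighborhood of the common point carries more than $2^{\aleph_0}$ homotopy classes of loops. By Proposition~\ref{local}, this space has no cofinitary semicovering, even with uncountable fibers.
\end{example}

\begin{example}[Dimension]
The two-dimensional Peano continuum $\mathds H\times S^1\subseteq\mathbb R^3$ has a core-free semicovering, namely the product of one for $\mathds H$ with $\mathbb R\rightarrow S^1$. Its fundamental group is nonabelian and residually free. However, it has no cofinitary semicovering. For in such a semicovering, some $g\neq 1$ would have a nonempty finite set of fixed points, which the central generator $t$ of $\pi_1(S^1)$ would permute. Some power $t^m\neq 1$ would then fix one point and, being central, all points.

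Part (1) of Theorem~\ref{main} also fails in dimension two. The fundamental group of Griffiths' one-point union of two cones over $\mathds H$ is nontrivial \cite{Griffiths}. It is a quotient of the fundamental group of the union of the two bases, and each circle of that union is killed. Hence, each element is represented in every neighborhood of the common point, and there is no proper open subgroup.
\end{example}

\begin{example}[Residual freeness]
The fundamental group $\mathbb Z^{\mathbb N}$ of the infinite torus is residually free and injects into the first shape group. Since it is abelian and not discrete, it has no core-free open subgroup. So, neither of these two properties can replace the hypothesis on $\pi_1(X,x)$ in (c).
\end{example}

\begin{example}[Local compactness]
Let $F_n$ be free of rank $n$, with Cayley tree $T_n$, and let $F_{n+1}\rightarrow F_n$ kill the last generator. Put $X_n=(T_1\times\cdots\times T_n)/F_n$, for the diagonal action. This is an aspherical locally finite complex with fundamental group $F_n$, and $X_{n+1}\rightarrow X_n$ is a fiber bundle whose fiber is a connected graph. Let $X=\varprojlim X_n$, a separable completely metrizable space.

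By the exact sequence for the homotopy groups of the limit of a sequence of fibrations \cite[IX.3.1]{BK}, $X$ is path-connected and $\pi_1(X,x)=\varprojlim F_n$. The same sequence shows that the preimage in $X$ of a contractible open subset of $X_n$ is path-connected and, if it contains $x$, has fundamental group $\ker(\pi_1(X,x)\rightarrow F_n)$. These preimages form a basis for $X$. Hence, $X$ is locally path-connected and every open subgroup contains one of these nontrivial normal subgroups. Thus $X$ satisfies all of (c) except local compactness, but has no core-free semicovering.
\end{example}

\begin{remark}
Theorem~\ref{main} does not characterize the Peano continua of arbitrary dimension that have a core-free or a cofinitary semicovering. In particular, we do not know whether it suffices in (c) for $\pi_1(X,x)$ to be fully residually free.
\end{remark}

\begin{thebibliography}{00}

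\bibitem{Adeleke} S.A. Adeleke, {\em Embeddings of infinite permutation groups in sharp, highly transitive, and homogeneous groups}, Proceedings of the Edinburgh Mathematical Society {\bf 31} (1988) 169--178.

\bibitem{BK} A.K. Bousfield and D.M. Kan, Homotopy Limits, Completions and Localizations, Lecture Notes in Mathematics 304, Springer, 1972.

\bibitem{Brazas} J. Brazas, {\em Semicoverings: a generalization of covering space theory}, Homology, Homotopy and Applications {\bf 14} (2012) 33--63.

\bibitem{Calcut} J.S. Calcut and J.D. McCarthy, {\em Discreteness and homogeneity of the topological fundamental group}, Topology Proceedings {\bf 34} (2009) 339--349.

\bibitem{Cameron} P.J. Cameron, {\em Cofinitary permutation groups}, Bulletin of the London Mathematical Society {\bf 28} (1996) 113--140.

\bibitem{CC} J.W. Cannon and G.R. Conner, {\em On the fundamental groups of one-dimensional spaces}, Topology and its Applications {\bf 153} (2006) 2648--2672.

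\bibitem{Eda} K. Eda, {\em Free $\sigma$-products and noncommutatively slender groups}, Journal of Algebra {\bf 148} (1992) 243--263.

\bibitem{EK} K. Eda and K. Kawamura, {\em The fundamental groups of one-dimensional spaces}, Topology and its Applications {\bf 87} (1998) 163--172.

\bibitem{FZ05} H. Fischer and A. Zastrow, {\em The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebraic \& Geometric Topology {\bf 5} (2005) 1655--1676.

\bibitem{FZ} H. Fischer and A. Zastrow, {\em A core-free semicovering of the Hawaiian Earring}, Topology and its Applications {\bf 160} (2013) 1957--1967; arXiv:1301.3746.

\bibitem{Griffiths} H.B. Griffiths, {\em The fundamental group of two spaces with a common point}, Quarterly Journal of Mathematics {\bf 5} (1954) 175--190.

\bibitem{Higman} G. Higman, {\em Unrestricted free products, and varieties of topological groups}, Journal of the London Mathematical Society {\bf 27} (1952) 73--81.

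\bibitem{HS} H. Horowitz and S. Shelah, {\em A Borel maximal cofinitary group}, arXiv:1610.01344.

\bibitem{McDonough} T.P. McDonough, {\em A permutation representation of a free group}, Quarterly Journal of Mathematics {\bf 28} (1977) 353--356.

\bibitem{Neumann} P.M. Neumann, {\em The structure of finitary permutation groups}, Archiv der Mathematik {\bf 27} (1976) 3--17.

\bibitem{Olshanskii} A.Yu. Olshanskii, {\em On pairs of finitely generated subgroups in free groups}, arXiv:1308.3192.

\bibitem{Schrittesser} D. Schrittesser, {\em Constructing maximal cofinitary groups}, arXiv:2105.11318.

\bibitem{Spanier} E.H. Spanier, Algebraic Topology, McGraw-Hill, 1966.

\bibitem{Torabi} H. Torabi, A. Pakdaman and B. Mashayekhy, {\em On the Spanier groups and covering and semicovering spaces}, arXiv:1207.4394.

\end{thebibliography}
\end{document}
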